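\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof of the intrinsic circle domain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the maximum principle and the Schauder--Tychonoff fixed point theorem, we
give a short proof of Crane's theorem that a Riemann surface of finite genus
and finite connectivity can be realized in exactly one way as an intrinsic
circle domain in a compact Riemann surface. For uniqueness we compare the
length and the curvature of a boundary circle in two metrics. For existence we
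find a fixed point in a compact convex set of harmonic functions on an annulus.
The proof uses neither a theorem on circle domains nor the measurable Riemann
mapping theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle domain} in the Riemann sphere $\Chat$ is a domain whose
complementary components are points and closed round discs. Koebe showed that
every finitely connected domain can be mapped conformally onto one. Versions
for surfaces of positive genus were given by Haas \cite{Ha} and Maskit
\cite{M}, and He and Schramm \cite{HS} treated countable connectivity. Crane
\cite{Cr} found a different canonical form, in which each hole is required to
be round in the geometry of the surface obtained by filling in that hole alone.

\begin{theorem}[{Crane \cite[Theorem 1]{Cr}}]\label{T: sphere}
Suppose that a domain $\Omega \subset \Chat$ has complementary components
$B_1, \dots, B_n$, and that $\Omega \cup B_i$ is hyperbolic for every $i$. Then
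$\Omega$ has a conformal image $\Omega^* \subset \Chat$, unique up to
M\"obius maps, with the following property. For every complementary component
$L$ of $\Omega^*$, the domain $\Omega^* \cup L$ is hyperbolic, and $L$ is a
point or a closed disc in its hyperbolic metric.
\end{theorem}

To state the general result, give each Riemann surface $Y$ a complete conformal
metric of curvature $1$, $0$ or $-1$. A \emph{closed geometric disc} in $Y$ is
a closed ball whose radius is positive and smaller than the injectivity radius
at its center. In other words, it is the image of a closed round disc in the
universal cover $\Chat$, $\C$ or $\D$ on which the covering map is injective.

\begin{theorem}[{Crane \cite[Theorem 2]{Cr}}]\label{T: general}
Every Riemann surface $\Omega$ of finite genus and finite connectivity has a
conformal embedding $\varphi$ in a compact Riemann surface $S$ of the same
genus such that $S \setminus \varphi(\Omega)$ consists of disjoint sets
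$L_1, \dots, L_n$, where $L_i$ is a point or a closed geometric disc in the
surface $\varphi(\Omega) \cup L_i$. If $(S', \varphi')$ is another such pair,
then $\varphi' \circ \varphi^{-1}$ extends to a conformal homeomorphism
$S \to S'$.
\end{theorem}

\noindent The image $\varphi(\Omega)$ is called an \emph{intrinsic circle
domain} in $S$.

The only earlier proof that we know is Crane's. He fills in one hole and passes
to the universal cover, where the preimage of $\Omega$ is in general infinitely
connected. The He--Schramm theorem makes all the holes of this preimage round,
and a Beltrami equation transfers the result to a compact surface. Uniqueness
comes from the rigidity of countably connected circle domains. Thus both halves
of the proof rest on \cite{HS}. Other routes to circle domains are now
available: see \cite{S, Ra} for countable connectivity, \cite{L} for finite
connectivity, and the preprint \cite{O}, which announces existence for arbitrary planar
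domains. Our purpose is to show that Theorem~\ref{T: general} needs none of
this theory, not even Koebe's theorem.

The point is that it is enough to make \emph{one} lift of the hole round. The
complement of one lift is a ring domain, and uniformizing it gives a new way of
welding a disc into the hole. If the new welding is the one we started with,
then the hole is a geometric disc. We describe weldings by positive harmonic
functions, which form a compact convex set, and apply the following theorem.

\begin{letteredtheorem}[Schauder--Tychonoff \cite{T}]\label{T: fixed}
A continuous self-map of a non-empty compact convex subset of a Hausdorff
locally convex space has a fixed point.
\end{letteredtheorem}

Apart from this and elementary function theory, we use the classification of
surfaces, the uniformization theorem, and some basic properties of
quasiconformal maps, which are listed in \S\ref{S: lemma} and serve only to
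check continuity. Recall two consequences of uniformization. Every ring domain
is conformally equivalent to some $\{a < |z| < b\}$ with
$0 \le a < b \le \infty$, and the only non-hyperbolic surfaces are $\Chat$,
$\C$, $\C^*$ and the tori.

Several of the ideas have a history. The observation that the holes can be
treated independently is Crane's, and he also uses radial extensions of circle
maps. Our operation on weldings is modeled on a step of Koebe's iterated
Riemann mapping. Its fixed point equation is a variant of the familiar fact
that an analytic Jordan curve with the same harmonic measure from both sides is
a circle. Topological existence proofs for canonical domains go back to the
continuity method; see also Harrington \cite{Har}. The uniqueness proof adds a
boundary argument to Ahlfors' proof of the Schwarz lemma \cite{A}. The
inequality it yields is akin to the Schwarz--Pick lemma for circle domains,
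proved in \cite{HS} by means of the fixed point index. Rupflin \cite{Ru} has
used variational methods to study hyperbolic metrics with a prescribed relation
between the length and curvature of the boundary. There the curvature is less
than $1$, whereas here it exceeds $1$.

The paper is arranged as follows. Section~\ref{S: one end} reduces both
theorems to a statement about a single end, and section~\ref{S: lemma} records
a convergence lemma. The uniqueness and existence parts of that statement are
proved in sections~\ref{S: uniqueness} and~\ref{S: existence}. We do not
discuss the further results in \cite{Cr} on non-isolated ends, mixed conditions
and numerical approximation.

\section{Reduction to one end}\label{S: one end}

Call an end $e$ of a Riemann surface $\Omega$ \emph{annular} if some
neighborhood of it is a ring domain. Such an end has a \emph{collar}, that is,
a neighborhood identified conformally with $\{a < |z| < R\}$, where
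$a \in \{0,1\}$, $R < \infty$, and $|z| \to a$ at $e$. The end is a
\emph{puncture} if $a = 0$. By the removable singularity theorem, this does not
depend on the collar.

An \emph{intrinsic cap} for $e$ is a Riemann surface $Y = \Omega \sqcup L$
containing $\Omega$ as a subdomain, where $L$ is a point or a closed geometric
disc in $Y$, and a sequence in $\Omega$ tends to $L$ exactly when it tends to
$e$. Then $L$ is a point if and only if $e$ is a puncture. The surface $Y$ has
the same genus as $\Omega$, and its ends are the ends of $\Omega$ other than
$e$.

\begin{theorem}\label{T: cap}
Every annular end of a Riemann surface $\Omega$ has an intrinsic cap. If $Y$
and $Y'$ are intrinsic caps for the same end, then the identity map of $\Omega$
extends to a conformal homeomorphism $Y \to Y'$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T: sphere} and~\ref{T: general} from
Theorem~\ref{T: cap}]
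A surface $\Omega$ of finite genus with $n$ ends is homeomorphic to a closed
surface with $n$ points removed, so its ends have disjoint collars. Take an
intrinsic cap $\Omega \cup L_i$ for each end, and identify the copies of
$\Omega$ in these surfaces. The result $S = \Omega \cup L_1 \cup \dots \cup L_n$
is a compact Riemann surface with the required properties. Conversely, for any
pair $(S', \varphi')$ as in Theorem~\ref{T: general}, the complementary
components $L_i'$ correspond bijectively to the ends of $\Omega$, and each
$\varphi'(\Omega) \cup L_i'$ is an intrinsic cap. So $\varphi'$ extends
conformally over each $L_i$, taking it bijectively onto the corresponding
$L_i'$. Together these extensions give a conformal homeomorphism $S \to S'$.

In the situation of Theorem~\ref{T: sphere}, the surface $S$ has genus $0$, so
we may take $S = \Chat$. A planar domain fails to be hyperbolic precisely when
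it has at most two ends, all of them punctures. Since $\Omega^* \cup L_i$ has
the same ends as $\Omega \cup B_i$, it is hyperbolic.
\end{proof}

Two cases of Theorem~\ref{T: cap} are immediate. A puncture is capped by adding
the point $z=0$, and uniqueness follows from the removable singularity theorem.
If $\Omega$ is simply connected and its end is not a puncture, then $\Omega$ is
conformally a hemisphere, which is capped by the opposite hemisphere. Any
intrinsic cap is then a sphere containing $\Omega$ as a round disc, and
uniqueness holds because conformal maps between round discs are M\"obius maps.

From now on we assume that $\Omega$ is not simply connected and that $e$ is not
a puncture.

\section{A convergence lemma}\label{S: lemma}

We need the following standard facts \cite[Chapters I and II]{LV}. A
$K$-quasiconformal map changes the modulus of a ring domain by a factor of at
most $K$. Points and analytic curves are removable for $K$-quasiconformal
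homeomorphisms. A $K$-quasiconformal map between round annuli extends to their
boundary circles, and hence by reflection across them, with the same $K$.
Finally, if $K_j \to 1$, then $K_j$-quasiconformal homeomorphisms of $\Chat$
fixing $0$, $1$ and $\infty$ converge uniformly to the identity, since they
form a normal family whose limits are conformal.

\begin{lemma}\label{L: convergence}
Let $F_j$ be a $K_j$-quasiconformal homeomorphism of $\{1 < |w| < M\}$ onto
$\{1 < |w| < M_j\}$ under which the inner boundaries correspond, where
$M, M_j \le \infty$. If $K_j \to 1$, then $|F_j(w)| \to |w|$ for every $w$.
\end{lemma}

\begin{proof}
The numbers $M$ and $M_j$ are both finite or both infinite. Reflect repeatedly
in the boundary circles, or just once if $M = \infty$. This extends $F_j$ to a
$K_j$-quasiconformal homeomorphism of $\Chat$ that fixes $0$ and $\infty$ and
preserves the unit circle. Then $F_j/F_j(1)$ converges to the identity, and
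$|F_j(1)| = 1$.
\end{proof}

\section{Uniqueness}\label{S: uniqueness}

Let $Y = \Omega \cup L$ and $Y' = \Omega \cup L'$ be intrinsic caps for $e$,
with complete constant curvature metrics $\rho$ and $\rho'$. Neither surface is
a sphere, because $\Omega$ is not simply connected. They have the same genus,
the same ends and the same punctures. So either both are hyperbolic, or both
are $\C$, or both are $\C^*$, or both are tori.

The universal coverings provide coordinates $\zeta$ near $L$ and $\zeta'$ near
$L'$ in which these sets are the closed unit disc and the metrics are
rotationally symmetric. The identity of $\Omega$ is expressed near $e$ by a
conformal map $\zeta' = g(\zeta)$, defined for $1 < |\zeta| < 1 + \delta$, with
$|g(\zeta)| \to 1$ as $|\zeta| \to 1$. By Schwarz reflection, $g$ extends
conformally across the unit circle. We may therefore identify $\partial L$ and
$\partial L'$ with a single curve $C$, and write $\rho' = e^v \rho$ for the
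length elements, with $v$ smooth on the bordered surface $\Omega \cup C$.

It suffices to show that \emph{$v$ is constant on $C$}. For then $|g'|$ is
constant on the unit circle, so $g$ is a rotation, and this rotation extends
the identity of $\Omega$ to a conformal homeomorphism $Y \to Y'$.

Let $\ell$ and $k$ be the length and geodesic curvature of the circle
$\partial L$ in the metric $\rho$. If $L$ has radius $r$, then
\[
(\ell, k) = (2\pi r,\, 1/r) \qquad\text{or}\qquad
(\ell, k) = (2\pi \sinh r,\, \coth r)
\]
in the Euclidean and hyperbolic cases respectively. Define $r'$, $\ell'$ and
$k'$ in the same way for $L'$. The formulas for a conformal change of metric
give
\[
e^v k' = k + \frac{\partial v}{\partial \nu} \quad \text{on } C, \qquad\qquad
\ell' = \int_C e^v \rho\,,
\]
where $\nu$ is the $\rho$-unit normal pointing from $L$ into $\Omega$. Suppose
that $e^v$ has a maximum $\lambda$ on $\Omega \cup C$, attained at a point of
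$C$. At that point $\partial v/\partial \nu \le 0$, and so
\begin{equation}\label{E: two}
\lambda k' \le k \qquad \text{and} \qquad \ell' \le \lambda \ell\,.
\end{equation}
Multiplying these inequalities, we obtain
\begin{equation}\label{E: product}
k' \ell' \le k \ell\,, \quad \text{with equality only if $v$ is constant on $C$.}
\end{equation}

In the Euclidean case $v$ is harmonic. It is bounded near each puncture,
because in a local coordinate $\tau$ centered there both metrics are comparable
to $|\tau|^{-2}|d\tau|$ if the caps are $\C$, and to $|\tau|^{-1}|d\tau|$ if
they are $\C^*$. So $v$ extends harmonically to a compact surface with border
$C$, and it attains its maximum on $C$. Since $k'\ell' = 2\pi = k\ell$, it
follows from \eqref{E: product} that $v$ is constant on $C$.

In the hyperbolic case $\Delta_\rho v = e^{2v} - 1$. Let $x \in \Omega$ be at
$\rho$-distance $d$ from $L$. A universal covering $\D \to Y$ taking $0$ to $x$
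maps the disc $\{|w| < \tanh(d/2)\}$ into $\Omega$, and hence into $Y'$. The
Schwarz--Pick lemma for this map into $Y'$ gives
\[
e^{v(x)} \le \coth(d/2)\,.
\]
The right side tends to $1$ as $d \to \infty$, and closed $\rho$-bounded
subsets of $\Omega \cup C$ are compact. So if $v$ is positive anywhere, it
attains a positive maximum. This cannot happen in $\Omega$, where
$\Delta_\rho v > 0$ whenever $v > 0$. Thus it happens on $C$, and
\eqref{E: two} and \eqref{E: product} hold with $\lambda > 1$. Now
\eqref{E: two} gives $\coth r' < \coth r$, so that $r' > r$, while
\eqref{E: product} gives $\cosh r' \le \cosh r$. This contradiction shows that
$v \le 0$. Exchanging $Y$ and $Y'$, we conclude that $v = 0$, and uniqueness is
proved.

\section{Existence}\label{S: existence}

Fix a collar $A = \{1 < |z| < R\}$ of $e$. Let $\cP$ be the set of harmonic
functions $u$ on the plane annulus $A^* = \{1/R < |z| < R\}$ such that
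\[
u(1/\bar{z}) = -u(z)\,, \qquad u \ge 0 \text{ on } A\,, \qquad
\frac{1}{2\pi}\int_0^{2\pi} u(te^{i\theta})\,d\theta = \log t
\quad (1<t<R)\,.
\]
This set contains $\log|z|$. It is closed and convex in the space of continuous
functions on $A^*$ with the topology of locally uniform convergence. The mean
of $|u|$ on the circle $|z| = t$ is $|\log t|$, so $\cP$ is bounded in
$L^1(A^*)$. By the mean value property it is locally uniformly bounded, and
therefore $\cP$ is compact.

\subsection{Welding a disc to the end}

Let $u \in \cP$. The function $u - \log|z|$ has mean zero on every circle
$|z|=t$, so it has zero flux, and is the real part of a holomorphic function
$h$ on $A^*$ with $h(1) = 0$. Put $f_u(z) = z e^{h(z)}$. Then
\[
\log|f_u| = u\,,
\]
and $f_u$ and $f_u'$ depend continuously on $u$, locally uniformly on $A^*$.
Since $u$ is positive on $A$ and vanishes on the unit circle, the
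Cauchy--Riemann equations and Hopf's boundary point lemma give
\[
\frac{d}{d\theta} \arg f_u(e^{i\theta}) =
\frac{\partial}{\partial t}\, u(te^{i\theta})\Big|_{t=1} > 0\,.
\]
As $f_u$ has winding number $1$, it restricts to a diffeomorphism of the unit
circle. It is therefore univalent near that circle, and it preserves the two
sides.

For small $\delta > 0$, attach the disc $\{|\zeta| < 1 + \delta\}$ to $\Omega$
by identifying each $\zeta$ satisfying $1 < |\zeta| < 1 + \delta$ with
$f_u^{-1}(\zeta) \in A$, using the inverse defined near the unit circle. This
gives a Riemann surface $Y_u = \Omega \sqcup L_u$, where
$L_u = \{|\zeta| \le 1\}$. We will choose $u$ so that $Y_u$ is an intrinsic
cap.

\subsection{A self-map of $\cP$}

Since $\Omega$ is not simply connected, $Y_u$ is not a sphere, so its universal
cover $\tilde{Y}_u$ is $\C$ or $\D$. The set $A \cup L_u$ is an open
topological disc, and hence has a lift $s_u: A \cup L_u \to \tilde{Y}_u$. The
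complement of the single closed disc $s_u(L_u)$ is a ring domain, one of whose
ends has the collar $s_u(A)$. So there is a conformal homeomorphism
\[
\psi_u: \tilde{Y}_u \setminus s_u(L_u) \to \{1 < |w| < M_u\}\,, \qquad
M_u \le \infty\,,
\]
with $|\psi_u| \to 1$ at that end. It is unique up to rotation. Define
\[
Tu = \log|\psi_u \circ s_u| \quad \text{on } A\,.
\]
Any two choices of $s_u$ differ by a deck transformation, so $Tu$ depends only
on $u$.

The function $Tu$ is positive and harmonic and tends to $0$ as $|z| \to 1$, so
it extends to $A^*$ by reflection. Its mean on $|z| = t$ is $m \log t$, where
$m$ is the winding number about $0$ of the image of that circle under
$\psi_u \circ s_u$. The image is a simple curve, so $|m| \le 1$, and positivity
forces $m = 1$. Thus $T$ maps $\cP$ into itself.

To see that $T$ is continuous, let $u_j \to u$ in $\cP$. On the unit circle
write $f_{u_j} \circ f_u^{-1}(e^{i\theta}) = e^{i\alpha_j(\theta)}$, so that
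$\alpha_j' \to 1$ uniformly. The identity of $\Omega$ extends to a
homeomorphism $H_j: Y_u \to Y_{u_j}$, given on $L_u$ by
\[
te^{i\theta} \mapsto te^{i\alpha_j(\theta)}\,, \qquad 0 \le t \le 1\,.
\]
It is $K_j$-quasiconformal with
$K_j = \max_\theta \max(\alpha_j', 1/\alpha_j')$, which tends to $1$. Lift it
to a homeomorphism $\tilde{H}_j: \tilde{Y}_u \to \tilde{Y}_{u_j}$ satisfying
$\tilde{H}_j \circ s_u = s_{u_j} \circ H_j$. Lemma~\ref{L: convergence} applies
to $F_j = \psi_{u_j} \circ \tilde{H}_j \circ \psi_u^{-1}$, and shows that for
each $z \in A$
\[
Tu_j(z) = \log\left|F_j\big(\psi_u(s_u(z))\big)\right| \;\to\;
\log\left|\psi_u(s_u(z))\right| = Tu(z)\,.
\]
Because $\cP$ is compact, this pointwise convergence implies that
$Tu_j \to Tu$ in $\cP$.

\subsection{The fixed point}

By Theorem~\ref{T: fixed} there exists $u \in \cP$ with $Tu = u$. The
holomorphic functions $\psi_u \circ s_u$ and $f_u$ then have the same modulus
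on $A$, so after rotating $\psi_u$ we may assume that they are equal. This says
that just outside $s_u(L_u)$ the map $\psi_u$ agrees with the coordinate
$\zeta \circ s_u^{-1}$. That coordinate therefore extends $\psi_u$ to a
conformal homeomorphism
\[
\tilde{Y}_u \to \{|w| < M_u\}
\]
which takes $s_u(L_u)$ onto the closed unit disc. We have found a universal
covering $\{|w| < M_u\} \to Y_u$ that maps the closed unit disc injectively
onto $L_u$. Hence $L_u$ is a closed geometric disc in $Y_u$, Euclidean if
$M_u = \infty$ and hyperbolic otherwise. This proves Theorem~\ref{T: cap}, and
with it Theorems~\ref{T: sphere} and~\ref{T: general}. \qed

\end{document}
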